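# Pseudospectra of matrix polynomials by counting roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boulton, Lancaster and Psarrakos proved two central facts about the weighted pseudospectrum of a matrix polynomial. It has no more components than the polynomial has distinct eigenvalues, and a point where two components meet is a multiple eigenvalue of an extremal perturbation. We derive both from Rouché's theorem. The second follows from a convexity argument that uses no derivatives, treats the three cases of the original theorem together, and removes two of its hypotheses. We also give short proofs of their Mosier-type theorem and their theorem on the boundary.

## 1. Statements

Let $P(z)=\sum_{j=0}^m P_jz^j$, with $m\ge1$, $P_j\in\mathbb C^{n\times n}$ and $\det P_m\neq0$. Its eigenvalues are the zeros of $\det P$, and they form the set $\sigma(P)$. The algebraic multiplicity of an eigenvalue is the order of the zero.

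Fix a weight $w(z)=\sum_{j=0}^m w_jz^j$ with $w_j\ge0$ and $w_0>0$. Using the spectral norm, put

$$\mathcal B_\varepsilon=\Big\{P(z)+\sum_{j=0}^m\Delta_jz^j:\ \|\Delta_j\|\le\varepsilon w_j\Big\},\qquad
\Lambda_\varepsilon=\bigcup_{Q\in\mathcal B_\varepsilon}\sigma(Q),\qquad
\Omega_\varepsilon=\bigcup_{0\le\delta<\varepsilon}\Lambda_\delta .$$

Throughout, $\varepsilon>0$. The *pseudospectrum* $\Lambda_\varepsilon$ is closed and $\Omega_\varepsilon$ is open; see (3) below. Results of [BLP] are numbered as in the arXiv version.

**Theorem A** (contains [BLP, Theorem 12]). *Either $\Lambda_\varepsilon=\mathbb C$, or*

$$\Lambda_\varepsilon=\bigcup_{\lambda\in\sigma(P)}\overline{U_\lambda},$$

*where $U_\lambda$ is the component of $\Omega_\varepsilon$ containing $\lambda$. In particular, if $P$ has $k$ distinct eigenvalues, then $\Lambda_\varepsilon$, bounded or not, has at most $k$ components.*

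Call $\mu$ a *meeting point at level $\varepsilon$* if it lies in the closures of two different components of $\Omega_\varepsilon$. Such a point is not in $\Omega_\varepsilon$, so it is not an eigenvalue of $P$.

This is the usual precise meaning of "two components meet at $\mu$ as the level increases to $\varepsilon$" [ABBO, NP]. Indeed, two growing components of $\Lambda_\delta$ that remain distinct for all $\delta<\varepsilon$ lie in different components of $\Omega_\varepsilon$, because by (3) every path in $\Omega_\varepsilon$ lies in some $\Lambda_\delta$ with $\delta<\varepsilon$.

Let $s(a)$ be the least singular value of $P(a)$, and let $\kappa(a)$ be its multiplicity. For $a\notin\sigma(P)$, take a singular value decomposition $P(a)=\sum_i s_iu_iv_i^*$ and set

$$\hat Z(a)=\sum_{i=1}^n u_iv_i^*,\qquad \tilde Z(a)=\sum_{i:\ s_i=s(a)}u_iv_i^* .$$

Finally, define

$$S(a)=\{\omega\in\mathbb C:\ |\omega|\le1,\ \omega a=|a|\}.$$

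This is the single point $\bar a/|a|$ if $a\ne0$, and the closed unit disc if $a=0$.

**Theorem B** (contains [BLP, Theorem 18]). *Suppose $\Lambda_\varepsilon\ne\mathbb C$ and $\mu$ is a meeting point at level $\varepsilon$. Let $Z$ be either $\hat Z$ or $\tilde Z$. Then, for some $\omega\in S(\mu)$, the polynomial*

$$Q(z)=P(z)-\varepsilon\,w(\omega z)\,Z(\mu)$$

*lies on $\partial\mathcal B_\varepsilon$ and has $\mu$ as a multiple eigenvalue. The geometric multiplicity is $\kappa(\mu)$. In particular, $\mu$ is defective if $\kappa(\mu)=1$.*

The three cases in [BLP] are recovered as follows.

1. If $\mu\neq0$, then $\omega=\bar\mu/|\mu|$ is forced. The two choices of $Z$ give exactly their perturbations $\hat Q$ and $\tilde Q$.
2. If $\mu=0$ and $w$ is constant, then $Q$ does not depend on $\omega$. We again get $\hat Q$ and $\tilde Q$.
3. If $\mu=0$ and $w$ is not constant, they obtain some perturbation on $\partial\mathcal B_\varepsilon$. They assume that $\Lambda_\varepsilon$ is bounded and that the two components meet only at $0$. Theorem B needs neither assumption.

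**Theorem C** (contains [BLP, Theorem 19]). *Let $G$ be a bounded component of $\Lambda_\varepsilon$. Then $P$ has more than one eigenvalue in $G$, counted with multiplicity, if and only if some $Q\in\mathcal B_\varepsilon$ has a multiple eigenvalue in $G$.*

**Theorem D** ([BLP, Theorem 7]). *If $\Lambda_\varepsilon\ne\mathbb C$, then $\partial\Lambda_\varepsilon$ lies on a real algebraic curve. Outside a finite set, it is a disjoint union of finitely many smooth embedded curves.*

## 2. Previous proofs and what is new

**Meeting points.** Mosier [M] treated scalar polynomials. Alam and Bora [AB] treated $P(z)=zI-A$ with $w=1$, and [BLP] extended their argument to weighted matrix polynomials. Later treatments include [BLO] and [ABBO] for matrices, and [AA] for matrix polynomials. See [NP] for a recent survey.

The proofs known to me in the matrix setting have two stages. They first show that a meeting point is a critical point, possibly nonsmooth, of the weighted least singular value. They then turn criticality into a multiple eigenvalue. In [BLP] this requires:

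- analyticity of a simple singular value, and the formula for its gradient;
- the implicit function theorem and the algebraicity of the boundary;
- a computation of $u^*Q'(\mu)v$ and the construction of a Jordan chain;
- a separate homotopy argument at $0$, where $w(|z|)$ need not be differentiable.

The main new point here is that all of this can be replaced by one short lemma (Section 5). Near the extremal perturbations, the strictly admissible perturbations form a *convex* set. As we move in that set, no eigenvalue can change component. So every component that reaches $\mu$ holds its own eigenvalue near $\mu$.

Besides removing the assumptions in case 3, this gives a multiplicity bound when several components meet (Remark 1). I have not seen that bound elsewhere.

**Number of components.** For bounded components, short proofs are known by continuity of eigenvalues [LP] and by the maximum principle [BLP, BH]. The difficulty in Theorem A is the unbounded case.

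There [BLP] route a homotopy around singular leading coefficients through complex parameter values. They finish with a second perturbation and a subharmonicity argument. I keep their complex parameter. The simplification is that it suffices by itself, if one counts roots and takes a limit.

**Other credits.** The perturbations in Theorem B are those of [BLP], with $\omega$ left free at the origin. Formula (3) is due to Tisseur and Higham [TH]. Counting eigenvalues in pseudospectral components is standard [M, LP, BH].

Theorem C is deduced from Theorem B following the plan of [BLP]. For Theorem D we use their polynomial, but replace their factorisation argument by an inequality. No lemma of [BLP] is assumed.

## 3. Two preliminaries

### Counting roots

Zeros are counted with multiplicity. All scalar polynomials in this subsection have degree at most $d=nm$, and closeness refers to their coefficients. We use Rouché's theorem in the following form.

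**(R)** *Let $V\subset\mathbb C$ be open, and let $p\not\equiv0$ have no zero on $\partial V$. Assume that $V$ is bounded or that $\deg p=d$. Then every $q$ close enough to $p$ has no zero on $\partial V$ and has as many zeros in $V$ as $p$.*

To see this, surround the zeros of $p$ by disjoint closed discs that miss $\partial V$. By Rouché's theorem, $q$ has as many zeros as $p$ in each disc. If $\deg p=d$, these are all the zeros of $q$. If $V$ is bounded, then $|p|$ is bounded away from $0$ on the rest of $\overline V$, so $q$ has no zero there.

Consequently, the number of zeros in $V$ is constant on any connected family of polynomials that all satisfy the hypotheses of (R).

Note also that if $\Lambda_\varepsilon\neq\mathbb C$, then $\det Q\not\equiv0$ for every $Q\in\mathcal B_\varepsilon$.

### A family of perturbations

Put $g(a)=s(a)/w(|a|)$, a continuous function on $\mathbb C$. For $\theta=(\omega,E)\in\mathbb C\times\mathbb C^{n\times n}$, let

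$$Q_\theta(z)=P(z)-w(\omega z)E,\qquad p_\theta=\det Q_\theta .$$

The $j$th coefficient is perturbed by $-w_j\omega^jE$. Hence

$$Q_\theta\in\mathcal B_{\|E\|}\quad\text{whenever }|\omega|\le1. \tag{1}$$

Let $Z$ be $\hat Z$ or $\tilde Z$; both have norm $1$. For $a\notin\sigma(P)$, choose any $\omega_a\in S(a)$ and put $\theta_a=(\omega_a,\,g(a)Z(a))$. The singular value decomposition shows that

$$Q_{\theta_a}(a)=P(a)-s(a)Z(a)\quad\text{has a kernel of dimension }\kappa(a). \tag{2}$$

So $a\in\Lambda_{g(a)}$, which also holds trivially for $a\in\sigma(P)$. Conversely, if $Q\in\mathcal B_\varepsilon$ and $Q(a)$ is singular, then $s(a)\le\|Q(a)-P(a)\|\le\varepsilon w(|a|)$. Therefore

$$\Lambda_\varepsilon=\{g\le\varepsilon\},\qquad \Omega_\varepsilon=\{g<\varepsilon\}. \tag{3}$$

The matrix $\hat Z=P(P^*P)^{-1/2}$ is continuous off $\sigma(P)$. Also $\tilde Z=\hat Z\,\Pi$, where $\Pi$ is the orthogonal projection onto the lowest eigenspace of $P^*P$. So $\tilde Z$ is continuous at every $a\notin\sigma(P)$ with $\kappa(a)=1$.

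## 4. Proof of Theorem A

Assume $\Lambda_\varepsilon\ne\mathbb C$, and let $V=\bigcup_\lambda U_\lambda$. Then $\overline V\subset\Lambda_\varepsilon$, and $\partial V$ misses $\Omega_\varepsilon$.

Take $\mu\in\Lambda_\varepsilon$, say an eigenvalue of $P+\Delta\in\mathcal B_\varepsilon$, and put $q_t=\det(P+t\Delta)$. For complex $t$ with $|t|<1$, all zeros of $q_t$ lie in $\Omega_\varepsilon$.

The coefficient of $z^d$ in $q_t$ is $\det(P_m+t\Delta_m)$, a polynomial in $t$ that is nonzero at $0$. Removing its finitely many zeros from the open unit disc leaves a connected set $T$ containing $0$. All $d$ zeros of $q_0$ lie in $V$, so by (R) the same holds for every $q_t$ with $t\in T$.

Now let $t\to1$ in $T$. Since $q_1\not\equiv0$ and $q_1(\mu)=0$, applying (R) to small discs shows that $\mu$ is a limit of zeros of $q_t$. Thus $\mu\in\overline V=\bigcup_\lambda\overline{U_\lambda}$.

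The bound on the number of components follows because each $\overline{U_\lambda}$ is connected. ∎

## 5. Proof of Theorem B

**Lemma.** *Let $g(\mu)=\varepsilon$, let $Z$ be continuous at $\mu$, and put $K=S(\mu)\times\{\varepsilon Z(\mu)\}$. Suppose that $\mu$ is a zero of $p_\theta$ of the same finite order $\ell$ for every $\theta\in K$. Then at most $\ell$ components of $\Omega_\varepsilon$ have $\mu$ in their closure.*

*Proof.* The set $K$ is compact and convex. The quotient $p_\theta(z)/(z-\mu)^\ell$ is continuous on $K\times\mathbb C$ and nonzero on $K\times\{\mu\}$. Hence there is an open disc $D$ about $\mu$ such that, for all $\theta\in K$, the only zero of $p_\theta$ in $\overline D$ is $\mu$.

By (R), having exactly $\ell$ zeros in $D$ and none on $\partial D$ is an open condition on $\theta$. It holds on $K$. So, for some $\rho>0$, it holds throughout the **convex** set

$$N=\{\theta=(\omega,E):\ \operatorname{dist}(\theta,K)<\rho,\ \ |\omega|\le1,\ \ \|E\|<\varepsilon\},$$

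where distance is measured in any fixed norm.

Let $U$ be a component of $\Omega_\varepsilon$ with $\mu\in\overline U$. For $\theta\in N$, the zeros of $p_\theta$ lie in $\Omega_\varepsilon$ by (1), so none lies on $\partial U$. Hence none lies on $\partial(U\cap D)\subset\partial U\cup\partial D$. By (R), the number of zeros of $p_\theta$ in $U\cap D$ is the same for all $\theta\in N$.

This number is positive. Indeed, let $a\to\mu$ within $U$. Then $g(a)<\varepsilon$, $\ g(a)Z(a)\to\varepsilon Z(\mu)$ and $\operatorname{dist}(\omega_a,S(\mu))\to0$. So eventually $a\in U\cap D$ and $\theta_a\in N$, while $p_{\theta_a}(a)=0$ by (2).

Thus, for any fixed $\theta\in N$, each such component $U$ contains at least one of the $\ell$ zeros of $p_\theta$ in $D$. ∎

*Proof of Theorem B.* A meeting point lies in $\overline{\Omega_\varepsilon}\setminus\Omega_\varepsilon$, so $g(\mu)=\varepsilon$. The candidates for $Q$ are the polynomials $Q_\theta$ with $\theta\in K$.

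Each candidate lies in $\mathcal B_\varepsilon$ by (1), and lies on its boundary because $\|\Delta_0\|=\varepsilon w_0$. Each has $\mu$ as an eigenvalue of geometric multiplicity $\kappa(\mu)$ by (2).

If $\kappa(\mu)\ge2$, we are done, since algebraic multiplicity is at least geometric multiplicity. If $\kappa(\mu)=1$, then $Z$ is continuous at $\mu$. Two components reach $\mu$, so the Lemma with $\ell=1$ shows that $\mu$ cannot be simple for every candidate. ∎

**Remark 1 (several components).** Suppose in Theorem B that $\mu\ne0$ or $w$ is constant, and take $Z=\hat Z$. Then $Q_\theta=\hat Q$ for all $\theta\in K$, and the Lemma gives the following.

*If $r$ components of $\Omega_\varepsilon$ meet at $\mu$, then $\mu$ is an eigenvalue of $\hat Q$ of algebraic multiplicity at least $r$.*

This is sharp. For $P(z)=z^r-1$, $w=1$ and $\varepsilon=1$, exactly $r$ components meet at $0$, and $\hat Q(z)=z^r$.

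**Remark 2 (self-contact).** The Lemma also holds for the components of $\Omega_\varepsilon\cap W$, where $W$ is any open neighbourhood of $\mu$. One only has to choose $\overline D\subset W$. So the conclusion of Theorem B also holds where two locally separate parts of a single component touch.

## 6. Proofs of Theorems C and D

*Proof of Theorem C.* Since $G$ is bounded, $\Lambda_\varepsilon\ne\mathbb C$. By Theorem A, the closed set $\Lambda_\varepsilon$ has finitely many components. So $G$ has a bounded open neighbourhood $V$ with $\overline V\cap\Lambda_\varepsilon=G$. By (R), all members of the convex set $\mathcal B_\varepsilon$ have the same number of eigenvalues in $G$. This proves "if".

For "only if", take $Q=P$ when $P$ has a multiple eigenvalue in $G$. Otherwise $G$ contains two distinct eigenvalues $\alpha$ and $\beta$.

Let $I$ be the set of $t\in[0,\varepsilon]$ for which $\alpha$ and $\beta$ lie in one component $G_t$ of $\Lambda_t$. It contains $\varepsilon$; put $\delta=\inf I$. The sets $G_t\subset G$ are nested, compact and connected, so their intersection is connected. This intersection contains $\alpha$ and $\beta$, and it lies in $\Lambda_\delta$ by (3). Hence $\delta\in I$. Also $\delta>0$, because $\Lambda_0$ is finite.

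The points $\alpha$ and $\beta$ lie in different components of $\Omega_\delta$, since a path joining them in $\Omega_\delta$ would lie in some $\Lambda_t$ with $t<\delta$. By Theorem A, $G_\delta$ is therefore the union of the closures of finitely many, and at least two, components of $\Omega_\delta$.

As $G_\delta$ is connected, two of these closures share a point $\mu\in G$. By Theorem B, $\mu$ is a multiple eigenvalue of some $Q\in\mathcal B_\delta\subset\mathcal B_\varepsilon$. ∎

*Proof of Theorem D.* With $z=x+iy$, consider the real polynomial

$$h(x,y,r)=\det\big(P(z)^*P(z)-\varepsilon^2w(r)^2I_n\big).$$

The product $h(x,y,r)\,h(x,y,-r)$ is even in $r$. Substituting $r=|z|$ therefore gives a real polynomial $H(x,y)$. It vanishes wherever $g=\varepsilon$, and in particular on $\partial\Lambda_\varepsilon$.

For $z\notin\Lambda_\varepsilon$ we have

$$s(z)>\varepsilon w(|z|)\ge\varepsilon\,\big|w(-|z|)\big|,$$

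so both factors are positive. Thus $H\not\equiv0$, which proves the first assertion.

For the second we use a standard fact [BCR]. The zero set $X$ of a nonzero real polynomial in two variables has a finite subset $F$ such that $X\setminus F$ is a smooth embedded one-dimensional manifold, possibly empty, with finitely many components.

Apply this to $H$. Each point of $X\setminus F$ has a coordinate disc $W$ in which $X$ is a diameter. On each open half of $W$, the function $g-\varepsilon$ has a constant nonzero sign.

- If both signs are negative, then $W\subset\Lambda_\varepsilon$.
- If both are positive, then $W$ misses $\overline{\Omega_\varepsilon}$, which equals $\Lambda_\varepsilon$ by Theorem A.
- If the signs differ, then $X\cap W\subset\partial\Lambda_\varepsilon$.

So membership in $\partial\Lambda_\varepsilon$ is locally constant along $X\setminus F$. Hence $\partial\Lambda_\varepsilon\setminus F$ is a union of components of $X\setminus F$. ∎

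## References

[AA] Sk. S. Ahmad and R. Alam, Pseudospectra, critical points and multiple eigenvalues of matrix polynomials, *Linear Algebra Appl.* 430 (2009), 1171–1195.

[AB] R. Alam and S. Bora, On sensitivity of eigenvalues and eigendecompositions of matrices, *Linear Algebra Appl.* 396 (2005), 273–301.

[ABBO] R. Alam, S. Bora, R. Byers and M. L. Overton, Characterization and construction of the nearest defective matrix via coalescence of pseudospectral components, *Linear Algebra Appl.* 435 (2011), 494–513.

[BCR] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[BH] D. Bindel and A. Hood, Localization theorems for nonlinear eigenvalue problems, *SIAM J. Matrix Anal. Appl.* 34 (2013), 1728–1749.

[BLO] J. V. Burke, A. S. Lewis and M. L. Overton, Spectral conditioning and pseudospectral growth, *Numer. Math.* 107 (2007), 27–37.

[BLP] L. Boulton, P. Lancaster and P. Psarrakos, On pseudospectra of matrix polynomials and their boundaries, *Math. Comp.* 77 (2008), 313–334; arXiv:math/0604229.

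[LP] P. Lancaster and P. Psarrakos, On the pseudospectra of matrix polynomials, *SIAM J. Matrix Anal. Appl.* 27 (2005), 115–129.

[M] R. G. Mosier, Root neighborhoods of a polynomial, *Math. Comp.* 47 (1986), 265–273.

[NP] V. Noferini and F. Poloni, Matrix nearness problems revisited, arXiv:2610.40313 (2026).

[TH] F. Tisseur and N. J. Higham, Structured pseudospectra for polynomial eigenvalue problems, with applications, *SIAM J. Matrix Anal. Appl.* 23 (2001), 187–208.
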